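\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tcl}{t_{\rm cl}}
\newcommand{\sk}{\mathsf k}
\newcommand{\sv}{\mathsf v}
\newcommand{\sK}{\mathsf K}

\begin{document}

\title{Emergence of a Wiener process and a Langevin equation for a massive quantum particle in a macroscopic medium, at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Coleman-Hepp model for a particle with kinetic energy $p^2/2M$, which recoils when it exchanges energy with the $N$ spins of the array. The coupling is fixed and of arbitrary strength, the potential has finite width, and the array may be at positive temperature. When $N$ grows like any power of $M$, the record left in the array obeys a master equation, with an error smaller than any prescribed power of $1/M$. We then find the joint statistics of successive measurements on the particle as $M\to\infty$. At fixed temperature the particle slows down, with Gaussian fluctuations driven by a Wiener process. When the thermal energy is comparable to its kinetic energy, it obeys a nonlinear Langevin equation, whose friction and noise are computed from the Hamiltonian and satisfy the Einstein relation.
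\end{abstract}

\section{Introduction}

Friction and noise have been obtained from the Schr\"odinger equation mainly in two ways. One sends the coupling to zero on a long time scale, after van Hove \cite{vH}. The other solves a linear model whose oscillators have a prescribed spectral density \cite{FKM,CL}. The Coleman-Hepp or ``AgBr'' model \cite{Hepp}, in which a particle crosses a row of spins, offers a setting where the medium is elementary and the dynamics can be followed in detail.

Nakazato and Pascazio \cite{NP} gave these spins an excitation energy. Blasi, Nakazato, Namiki and Pascazio \cite{BNNP} then showed that the energy stored in the array, minus its mean, has the characteristic functional of a Wiener process. Their result needs a vanishing spin-flip probability, a pointlike potential and an array in its ground state. It also needs the kinetic energy $c\hat p$, with which the particle keeps its velocity however much energy it loses. They left open the derivation of a master or Langevin equation.

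Later work has advanced in several directions. Repeated-interaction models lead to quantum Langevin equations and to diffusion \cite{AP,BDP}, but the order and duration of the collisions are imposed from outside, as they are in the heavy-particle model of \cite{GH}. For an autonomous particle that recoils, kinetic equations and diffusion have been proved at small coupling \cite{Erd,DFP,DF}. The model closest to ours, a nonrelativistic particle in a row of spins, has been studied numerically \cite{CFN,SG}. Related cloud-chamber models have been treated perturbatively, for a fixed number of atoms \cite{DFT,RT}. In classical mechanics, De Bi\`evre and Parris \cite{DP} described a particle in an array of oscillators by a random walk in energy, and obtained from it a Fokker-Planck equation and the Maxwell distribution. Soret \cite{Sor} analyzed such a walk rigorously. The Markov description is an approximation or a modelling assumption in those two papers.

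Here we derive that description from a time-independent quantum Hamiltonian, and remove the four restrictions of \cite{BNNP} listed above. The only large parameter is the mass $M$, as in the mechanical theory of Brownian motion \cite{DGL}. Our main result is that, in a hot array, successive measurements of the position and speed of the particle have in the limit the statistics of
\begin{equation}
dX=v\,d\tau,\qquad dv=[\Gamma'(v)-b\,v\,\Gamma(v)]\,d\tau+\sqrt{2\Gamma(v)}\,dW .
\label{main}
\end{equation}
In this equation $W$ is a Wiener process, $b$ is the rescaled inverse temperature, and $\Gamma$ is determined by a two-level problem. We know of no earlier derivation of (\ref{main}), or of the master equation behind it, for this model.

Some of our tools are old. The use of a heavy particle as a clock goes back to Mott \cite{Mott}. Detailed balance in a single collision, and its description by a wave-vector operator at high energy, appear in \cite{JEPB,Tab}. What has to be shown is that these ideas remain accurate through $M^2$ or more collisions at strong coupling, and that they govern measurements made while the particle is inside the medium.

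Section 2 describes the Hamiltonian and the two regimes to be studied. In Sec.~3 we solve the Schr\"odinger equation to all orders in $1/M$. The stochastic processes are obtained in Sec.~4, and Sec.~5 discusses the results and their limits. The Appendix treats the collision with one molecule.

\section{The AgBr Hamiltonian with recoil}

We set $\hbar=1$. The particle $Q$ and the array $D$ have the Hamiltonian $H=H_Q+H_D+H'$, where
\begin{equation}
H_Q=\frac{\hat p^2}{2M},\qquad
H_D=\omega\sum_{n=1}^N\sigma_+^{(n)}\sigma_-^{(n)},\qquad
H'=\sum_{n=1}^N\big[V(\hat x-x_n)\sigma_+^{(n)}+{\rm H.c.}\big].
\end{equation}
Here $\omega>0$, $x_n=(n-1)d$, and $V$ is any smooth complex function with compact support in $(0,d)$. We call $[x_n,x_n+d]$ the $n$th cell and put $L=Nd$. The potentials do not overlap, so $\|H'\|=\|V\|_\infty$, and $H$ is self-adjoint and bounded below. The quantities $V$, $\omega$, $d$ stay fixed as $M\to\infty$, and we assume
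\begin{equation}
N\le M^\alpha
\end{equation}
for some fixed $\alpha\ge1$, which may be as large as one likes.

Let $k(E)=\sqrt{2ME}$ and $v(E)=k(E)/M$. The incoming packet is
\begin{equation}
\psi_t(x)=\int dE\,f(E-E_0)\,\frac{e^{ik(E)x-iEt}}{\sqrt{2\pi v(E)}},\qquad E_0=\tfrac12Mv_0^2,
\end{equation}
with fixed $v_0>0$ and $f\in C_c^\infty(-1,1)$, $\int|f|^2=1$. It reaches the array at $t=0$. Spin configurations are labelled by $s,r\in\{0,1\}^N$, where $1$ means excited, and $|s|=\sum_n s_n$. We denote by $\Psi_s(t)$ the exact solution that coincides, at the preparation time $t=-M^{1/4}$, with
\begin{equation}
\Psi^{\rm in}(t)=e^{-i\omega|s|t}\,\psi_t\otimes|s\rangle .
\end{equation}
The initial density matrix $\rho$ is the mixture of these states with the Gibbs weights $p(s)=\prod_np_{s_n}$, where
\begin{equation}
p_0+p_1=1,\qquad \kappa\equiv p_0-p_1=\tanh(\beta\omega/2).
\end{equation}

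The coefficients of the limiting equations come from one spin traversed at constant speed $v$. Let
\begin{equation}
h(y)=\omega\sigma_+\sigma_-+V(y)\sigma_++\overline{V(y)}\sigma_-,\qquad
iv\chi'(y)=h(y)\chi(y),\quad\chi(0)=1.
\label{two}
\end{equation}
Then $u(v)=\chi(d)$ is unitary, and the spin-flip probability is
\begin{equation}
q(v)=|u_{10}(v)|^2 .
\end{equation}
The function $u_{10}$ is entire in $1/v$ and is $O(1/v)$ at large $v$. As $v\to0$ it vanishes faster than any power, together with its derivatives (see the Appendix). The interaction of \cite{BNNP} corresponds to $V(y)=V_0(y)e^{-i\omega y/c}$ with $V_0$ real, after a rotation of each spin about the third axis. In that case $q(c)=\sin^2(\int V_0\,dy/c)$.

We shall consider two macroscopic regimes:
\begin{align*}
{\rm (A)}\quad&\beta\in(0,\infty]\ \text{fixed},&& t=M\tau,&& N/M\to\infty;\\
{\rm (B)}\quad&\beta=b/M,\ b>0\ \text{fixed},&& t=M^2\tau,&& N/M^2\to\infty.
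\end{align*}
Regime (A) includes the ground state. In regime (B) the thermal speed $b^{-1/2}$ is comparable to $v_0$. Dividing $H$ by $M$ shows that (B) is also a semiclassical limit at fixed temperature $1/b$, with $1/M$ playing the role of $\hbar$.

\section{Solution of the Schr\"odinger equation}

We fix
\begin{equation}
\eta=\tfrac1{20},\qquad E_*=\tfrac12M^{1-2\eta},\qquad \mu=M^{-1+3\eta},\qquad t_*=M^{\alpha+1},
\end{equation}
and take $M$ large. Note that $v(E)\ge M^{-\eta}$ for $E\ge E_*$. Our construction depends on an integer $J$, the order of a WKB expansion. We call a quantity \emph{negligible} if it can be made $O(M^{-\ell})$, for any prescribed $\ell$, by taking $J$ large enough. Multiplication by a fixed power of $M$ preserves this property. The sign $\doteq$ denotes equality up to a negligible error. Constants never depend on $M$, $N$ or $s$.

Consider first one molecule, at total energy $E\ge E_*$. Put $\sk={\rm diag}(k(E),k(E-\omega))$ and $\sv=\sk/M$. In the Appendix we construct a smooth $2\times2$ matrix $\Phi(y,E)$, $0\le y\le d$, and a unitary matrix $T(E)$ with the following properties.
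\begin{itemize}
\item[(a)] $\Phi=\sv^{-1/2}e^{i\sk y}$ near $y=0$, and $\Phi=\sv^{-1/2}e^{i\sk(y-d)}\,T\,e^{i\sk d}$ near $y=d$.
\item[(b)] $(-\partial_y^2/2M+h-E)\Phi$ is negligible, uniformly in $y$ and $E$.
\item[(c)] $\|\partial_E^jT\|\le C_j\mu^j$ and $\|\partial_E^j(\Phi e^{-i\sk y})\|\le C_jM^{\eta/2}\mu^j$ for all $j\ge0$.
\item[(d)] $T(E)$ is diagonal for $E\le4E_*$.
\item[(e)] The function $q_M(E)=|T_{10}(E)|^2=|T_{01}(E)|^2$ satisfies $q_M(Mv^2/2)=q(v)+O(1/M)$. This holds together with all $v$-derivatives, uniformly on compact subsets of $v>0$.
\end{itemize}
Properties (a) and (b) say that a heavy particle is not reflected. Property (d) says that a slow one does not flip the spin.

We now join $N$ of these solutions. Fix $s$ and an incoming energy $E$ with $|E-E_0|\le1$. If the first $n$ spins have been left in the states $r_1,\dots,r_n$, the kinetic energy is
\begin{equation}
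E_n=\bar E_n+(E-E_0),\qquad \bar E_n=E_0+\omega\sum_{j\le n}(s_j-r_j).
\end{equation}
Call $(r_1,\dots,r_n)$ \emph{allowed} if $\bar E_j\ge2E_*$ for all $j\le n$. Its amplitude is
\begin{equation}
a_n(r;E)=\prod_{j\le n}T_{r_js_j}(E_{j-1}+\omega s_j),
\end{equation}
and all other sequences are given zero amplitude. By (d), an allowed sequence has zero amplitude to continue into one that is not allowed. The vector $a_n$ is therefore obtained from $a_{n-1}$ by an isometry, and $\sum|a_n|^2=1$.

Different sequences of length $n-1$ have orthogonal continuations. Hence, by (c), the $j$th derivative of this isometry with respect to $E$ has norm at most $C_j\mu^j$. In the $j$th derivative of a product of $n$ isometries at most $j$ factors are differentiated, so
\begin{equation}
\|\partial_E^ja_n\|_{\ell^2}\le C_j(n\mu)^j .
\label{leib}
\end{equation}

Let $m(x)\in\{0,\dots,N\}$ be the number of cells lying to the left of $x$. Define
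\begin{equation}
\Phi_E(x,r)=F(E,x,r)\,e^{i\Theta(E,x,r)},\qquad \Theta=\int_0^xk(E_{m(x')})\,dx',
\end{equation}
where, with $y=x-x_n$,
\begin{equation}
F=\begin{cases}
v(E)^{-1/2}\,\delta_{rs},&x\le0,\\[2pt]
a_{n-1}\,\big[\Phi e^{-i\sk y}\big]_{r_ns_n}(y,E_{n-1}+\omega s_n)\prod_{j>n}\delta_{r_js_j},&x\ \text{in cell }n,\\[2pt]
a_N\,v(E_N)^{-1/2},&x\ge L .
\end{cases}
\label{F}
\end{equation}
By (a), neighbouring pieces are the same plane waves near their common boundary. Thus $\Phi_E$ is smooth in $x$.

Inside cell $n$ the other spins are spectators, and the equation $(H-E-\omega|s|)\Phi_E=0$ reduces to the one in (b) at the energy $E_{n-1}+\omega s_n$. Outside the array the equation holds exactly. Since $\sum|a_{n-1}|^2=1$ and $L\le dM^\alpha$, the $L^2$ norm of $(H-E-\omega|s|)\Phi_E$ is negligible. The packet
\begin{equation}
\Psi^{\rm a}(t)=\frac1{\sqrt{2\pi}}\int dE\,f(E-E_0)\,e^{-i(E+\omega|s|)t}\,\Phi_E
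\label{packet}
\end{equation}
consequently satisfies
\begin{equation}
(i\partial_t-H)\Psi^{\rm a}(t)\doteq0
\label{resid}
\end{equation}
in norm, uniformly in $t$. For $x\le0$ it equals $\Psi^{\rm in}(t)$. For $x\ge L$ it equals a free packet $\Psi^{\rm out}(t)$, which we extend to the whole line. By Plancherel's theorem the component $r$ of $\Psi^{\rm out}$ has squared norm
\begin{equation}
P(r|s)=\int dE\,|f(E-E_0)|^2\,|a_N(r;E)|^2 .
\label{P}
\end{equation}

Next we locate the packet. Each configuration defines a classical time of arrival at $x$,
\begin{equation}
\tcl(x,r)=\int_0^x\frac{dx'}{\bar v_{m(x')}},\qquad \bar v_n=v\big(\max(\bar E_n,2E_*)\big).
\end{equation}
The maximum serves only to define $\tcl$ on sequences that are not allowed. Put $\Delta=|t-\tcl(x,r)|$. The phase $\phi=\Theta-Et$ in (\ref{packet}) obeys
\[
\partial_E\phi=\tcl-t+O(|\tcl|/E_*),\qquad \partial_E^j\phi=O(|\tcl|/E_*)\quad(j\ge2).
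\]
Suppose $\Delta>\mu|t|$. Since $\mu E_*\to\infty$, we have $|\tcl|/E_*\le(|t|+\Delta)/E_*=o(\Delta)$. Thus $|\partial_E\phi|\ge\Delta/2$, and the higher derivatives are $O(\Delta)$. After $j$ integrations by parts,
\[
|\Psi^{\rm a}(x,r,t)|\le C_j\Delta^{-j}\sum_{i\le j}\int_{|E-E_0|\le1}|\partial_E^iF|\,dE .
\]
Together with (c) and (\ref{leib}) this gives
\begin{equation}
\sum_{r:\,\Delta>\mu|t|}\Delta^{2j}\,|\Psi^{\rm a}(x,r,t)|^2\le C_jM^\eta\,[1+\mu m(x)]^{2j}.
\label{ibp}
\end{equation}
It follows that, for $|t|\le t_*$, the packet $\Psi^{\rm a}(t)$ has negligible norm in the region
\begin{equation}
\Delta>M^\eta\,\big[1+\mu\,(m(x)+|t|)\big].
\label{region}
\end{equation}
Indeed, on any interval $|x|\le M^C$ the bound (\ref{ibp}) provides a factor $M^{-2j\eta}$, with $j$ arbitrary. Beyond such an interval, with $C$ large enough, $\Delta\ge|x|^{1/2}(1+\mu N)$, because all speeds are bounded by a power of $M$. The integral over this tail is then negligible too.

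At $t=-t_*$ the half-line $x\ge0$ lies in the region (\ref{region}). At $t=t_*$ so does the half-line $x\le L$, since $\tcl(L,r)\le LM^\eta\le t_*/2$. The same integration by parts applies to the free packets. It shows that $\Psi^{\rm in}(t)$ is negligible on $x\ge0$ for $t\le-M^{1/4}$, and that $\Psi^{\rm out}(t_*)$ is negligible on $x\le L$.

In particular $H'\Psi^{\rm in}(t)\doteq0$ for $t\le-M^{1/4}$, and Duhamel's formula gives
\[
\Psi_s(-t_*)\doteq\Psi^{\rm in}(-t_*)\doteq\Psi^{\rm a}(-t_*).
\]
A second use of Duhamel's formula, now with (\ref{resid}), yields
\begin{equation}
\Psi_s(t)\doteq\Psi^{\rm a}(t)\quad(|t|\le t_*),\qquad \Psi_s(t_*)\doteq\Psi^{\rm out}(t_*).
\label{sol}
\end{equation}
These relations hold in the norm of the total system. No expansion in $V$ has been made.

\section{The stochastic process}

\subsection{Master equation for the energy of the $Q$ particle}

By (\ref{sol}), a measurement of all the spins at time $t_*$ gives the outcome $r$ with probability (\ref{P}), up to a negligible error in total variation. Let $P$ denote the joint law $p(s)P(r|s)$. For a given incoming energy $E$ it is a product of the transition probabilities $p_{s_n}|T_{r_ns_n}(E_{n-1}+\omega s_n)|^2$. The energies $E_n$ therefore form a Markov chain, which moves from $E'$ to $E'\mp\omega$ with the probabilities
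\begin{equation}
\pi_-=p_0\,q_M(E'),\qquad \pi_+=p_1\,q_M(E'+\omega).
\label{rates}
\end{equation}
We have obtained the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\alpha$ and $\ell$ be arbitrary, and let $J$ be large enough. For all $N\le M^\alpha$ and all temperatures, the joint law of the initial and final spin configurations differs from $P$ by $O(M^{-\ell})$ in total variation. Under $P$, for each incoming energy, the distribution $P_n$ of the energy after $n$ molecules obeys the master equation}
\begin{equation}
\begin{aligned}
P_{n+1}(E')-P_n(E')&=j_n(E'+\omega)-j_n(E'),\\
j_n(E')&=q_M(E')\,[\,p_0P_n(E')-p_1P_n(E'-\omega)\,].
\end{aligned}
\end{equation}

\medskip
Since $p_1=p_0e^{-\beta\omega}$, the current $j_n$ vanishes on the weight $e^{-\beta E'}$. Detailed balance is thus a consequence of the unitarity of $T$.

We shall need two estimates on the chain. From now on $M\beta$ is bounded below, as it is in regimes (A) and (B). Call a sequence $(s_j,r_j)_{j\le n}$ \emph{typical} if it is allowed and
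\begin{equation}
\bar v_j\le M^\eta,\qquad|\bar E_j-\bar E_i|\le M^\eta\sqrt{j-i}+C(\kappa+\mu)(j-i)\qquad(0\le i<j\le n).
\label{typ}
\end{equation}
Atypical sequences have negligible probability. For the first condition, the invariance of $e^{-\beta E'}$ gives $P_n(E')\le e^{-\beta(E'-E)}$. The chain therefore exceeds the energy $M^{1+2\eta}/2$ with probability at most $Ne^{-cM^{2\eta}}$, for some $c>0$. (At $\beta=\infty$ it never moves up.) For the second condition, (c) bounds the conditional mean $\omega(\pi_+-\pi_-)$ of a step by $C(\kappa+\mu)$. The Azuma-Hoeffding inequality then bounds the probability of failure by $2N^2e^{-cM^{2\eta}}$.

\subsection{Correlation functions at several times}

We now turn to measurements made while the particle is inside the array. Write $\Psi(t)$ for the family $\{\Psi_s(t)\}$, with the scalar product averaged over $p(s)$. A function $G(s,r)$ acts on it by multiplication.

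Each pair $(s,r)$ defines a classical path. Its position $\bar x(t)$ is the inverse function of $x\mapsto\tcl(x,r)$. Its energy $\bar E(t)$ and speed $\bar v(t)$ are $\bar E_n$ and $\bar v_n$ at $n=m(\bar x(t))$, so that $\bar x(t)=\int_0^t\bar v\,dt'$.

Let $0\le t\le t_*$, and consider the joint distribution of $(s,r,x)$ in the state $\Psi(t)$. For $x$ in a cell, (\ref{F}) and the Cauchy-Schwarz inequality bound the density of any sequence of length $m(x)$ by $CM^\eta$ times its probability under $P$. For $x\ge L$ we use (\ref{P}) instead. Hence, apart from negligible probability, the first $m(x)$ spins form a typical sequence, $r_j=s_j$ for $j>m(x)+1$, and (\ref{region}) fails.

For a typical sequence $m(x)\le M^\eta(t+\Delta)/d$. Inserting this in the negation of (\ref{region}) and solving for $\Delta$, we find
\begin{equation}
|t-\tcl(x,r)|\le\delta(t)\equiv M^{6\eta}(1+t/M)
\label{loc}
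\end{equation}
apart from negligible probability. Put $t^-=t-2\delta(t)$. Both $t^-$ and $t-\delta(t)$ increase with $t$.

The first consequence of (\ref{loc}) is that the past record does not change. Let $G$, with $|G|\le1$, depend only on the classical path up to the time $t_1^-$. Flipping $r_n$ alters the path only from the time $\tcl(nd,r)$ onward, and this time does not depend on $r_n$. Therefore $[H,G]=[H',G]$ acts only on components with $x$ in some cell $n$ and $\tcl(nd,r)\le t_1^-$. On such components $\tcl(x,r)\le t_1^-$, which (\ref{loc}) excludes for $t\ge t_1$. Since $\|[H',G]\|\le2\|V\|_\infty$, we have $[H,G]\Psi(t)\doteq0$. Integration over time gives
\begin{equation}
e^{-iH(t-t_1)}\,G\,\Psi(t_1)\doteq G\,\Psi(t),\qquad t_1\le t\le t_* .
\label{freeze}
\end{equation}
Take $t=t_*$ and use Theorem 1. We see that the path up to $t_1^-$ already has the law $P$ in the state $\Psi(t_1)$, up to a negligible error.

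The second consequence is that the observables follow this path. By (\ref{loc}) and (\ref{typ}), the position $x$ lies ahead of $\bar x(t^-)$ by at most $3M^\eta\delta(t)$. This distance contains at most $\Lambda=1+3M^\eta\delta(t)/d$ cell boundaries, so
\begin{equation}
|\bar E_N-\bar E(t^-)|\le\omega+M^\eta\sqrt\Lambda+C(\kappa+\mu)\Lambda
\label{Eerr}
\end{equation}
apart from negligible probability.

As an operator, $\bar E_N=E_0+\omega|s|-H_D$. The norm of $(H-E_0-\omega|s|)\Psi_s(t)$ is conserved, and is initially at most $1+\|V\|_\infty$. Thus
\begin{equation}
\|(H_Q-\bar E_N)\Psi(t)\|\le1+2\|V\|_\infty .
\label{cons}
\end{equation}
The speed operator $\hat v=\sqrt{2H_Q/M}$ commutes with all functions of $(s,r)$. On allowed sequences $|\hat v-\bar v(t^-)|\le2M^{\eta-1}|H_Q-\bar E(t^-)|$. Combining (\ref{Eerr}) and (\ref{cons}), we obtain the following bounds in probability, for fixed $\tau>0$:
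\begin{equation}
\begin{array}{lll}
{\rm (A)}&\hat x-\bar x(t^-)=O(M^{7\eta}),&\hat v-\bar v(t^-)=O(M^{-1+8\eta});\\[3pt]
{\rm (B)}&\hat x-\bar x(t^-)=O(M^{1+7\eta}),&\hat v-\bar v(t^-)=O(M^{-1/2+6\eta}).
\end{array}
\label{errs}
\end{equation}

We can now treat a sequence of measurements. Take times $t_1\le\dots\le t_n$, corresponding to fixed $\tau_i>0$. Let each $\hat Z_i$ be a real function of $\hat x$ or of $\hat v$, possibly depending on $M$, and let $Z_i^M$ be a function of the path up to $t_i^-$. Suppose that
\begin{itemize}
\item[(i)] $\hat Z_i-Z_i^M\to0$ in probability in the state $\Psi(t_i)$;
\item[(ii)] under $P$, the vector $(Z_1^M,\dots,Z_n^M)$ converges in law to $(Z_1,\dots,Z_n)$.
\end{itemize}
Let $g_i$ be a bounded function that is almost surely continuous at $Z_i$. The commuting pair $(\hat Z_i,Z_i^M)$ converges in law to $(Z_i,Z_i)$ in the state $\Psi(t_i)$. Hence $\|[g_i(\hat Z_i)-g_i(Z_i^M)]\Psi(t_i)\|\to0$.

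Replace $g_1(\hat Z_1)$ by $g_1(Z_1^M)$, carry this factor to the time $t_2$ with (\ref{freeze}), and commute it with $g_2(\hat Z_2)$. Repeating these steps gives, in norm,
\[
g_n(\hat Z_n)e^{-iH(t_n-t_{n-1})}\cdots e^{-iH(t_2-t_1)}g_1(\hat Z_1)\Psi(t_1)=\prod_ig_i(Z_i^M)\,\Psi(t_n)+o(1).
\]
Finally take the scalar product of two such vectors, built from functions $g_i$ and $\tilde g_i$. In terms of Heisenberg operators, with $C_g=g_n(\hat Z_n(t_n))\cdots g_1(\hat Z_1(t_1))$, the result is
\begin{equation}
{\rm Tr}\big[C_g\,\rho\,C_{\tilde g}^\dagger\big]\longrightarrow
\mathbb E\prod_{i=1}^ng_i(Z_i)\,\overline{\tilde g_i(Z_i)} .
\label{conv}
\end{equation}

When $g_i=\tilde g_i$ are indicator functions, the left side is the probability of a sequence of outcomes of projective measurements, including the disturbance that each one causes. When $g_i$ and $\tilde g_i$ have disjoint supports for some $i$, (\ref{conv}) says that the two histories do not interfere. We shall say that observables \emph{converge} to a classical process if (\ref{conv}) holds for every such choice of times, observables and functions.

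\subsection{The Wiener process}

It remains to find the limit of the classical path. We condition on $E-E_0$; the limit will not depend on it. Suppose $\bar v_n=v$ lies in a compact subset of $(0,\infty)$. The possible changes of speed at the next molecule are
\[
\pm\frac{\omega}{Mv}-\frac{\omega^2}{2M^2v^3}+O(M^{-3}).
\]
By (e) and (\ref{rates}) their probabilities satisfy
\[
\pi_++\pi_-=q+O(M^{-1}),\qquad
\pi_+-\pi_-=-\kappa q+\frac{p_1\omega q'}{Mv}+O(\kappa M^{-1}+M^{-2}).
\]
The conditional mean and variance of a step are therefore
\begin{align}
A&=-\frac{\omega\kappa q}{Mv}+\frac{\omega^2}{M^2}\Big(\frac{p_1q'}{v^2}-\frac{q}{2v^3}\Big)+O(\kappa M^{-2}+M^{-3}),\label{A}\\
B&=\frac{\omega^2}{M^2v^2}\,q\,(1-\kappa^2q)+O(M^{-3}).\label{B}
\end{align}

A step takes the time $d/v$, which is known at its beginning. Thus $m(\bar x(t))$ is a stopping time for the chain. The sums of $A$ and $B$ over the completed steps are the compensator and the predictable quadratic variation of $\bar v(t)$. Up to a single term, they equal $\int_0^tA\,\bar v\,dt'/d$ and $\int_0^tB\,\bar v\,dt'/d$. While the speed is bounded, our conditions on $N$ keep the path inside the array for bounded $\tau$.

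We use the following diffusion approximation \cite[Ch.~7, Theorem 4.1]{EK}. Let $U^M$ be processes in $\mathbb R^n$ with convergent initial values. Let $A^M$ and $B^M$, the latter nondecreasing, be such that $U^M-A^M$ and $(U^M-A^M)^{\otimes2}-B^M$ are local martingales. Assume that, on bounded time intervals and until $U^M$ leaves any given ball, the jumps of $U^M$, $A^M$, $B^M$ tend uniformly to zero. Assume also that $A^M-\int a(U^M)\,d\tau$ and $B^M-\int c(U^M)\,d\tau$ do so, for continuous functions $a$ and $c$. If the martingale problem with drift $a$ and covariance $c$ is well posed on continuous paths, then $U^M$ converges in law to its solution.

Consider regime (A). Define $w(\tau)$ by
\begin{equation}
\dot w=-\gamma\,q(w),\qquad w(0)=v_0,\qquad\gamma=\omega\kappa/d .
\label{stop}
\end{equation}
It stays positive, because $q$ is Lipschitz and vanishes at zero. Put $Y^M=\sqrt M\,[\bar v(M\tau)-w(\tau)]$. While $\tau$ and $Y^M$ are bounded, the jumps of $Y^M$ are $O(M^{-1/2})$. By (\ref{A}) its drift per unit $\tau$ is
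\[
-\gamma\sqrt M\,[q(\bar v)-q(w)]+O(M^{-1/2})=-\gamma q'(w)\,Y^M+O(M^{-1/2}).
\]
By (\ref{B}) its variance per unit $\tau$ is $\omega^2q(1-\kappa^2q)/(wd)+O(M^{-1/2})$, with $q=q(w)$. The approximation theorem, applied to $(\tau,Y^M)$, shows that $Y^M$ converges in law to the solution of
\begin{equation}
dY=-\gamma\,q'(w)\,Y\,d\tau+\Big[\frac{\omega^2q(w)\,[1-\kappa^2q(w)]}{w\,d}\Big]^{1/2}dW,\qquad Y_0=0 .
\label{lin}
\end{equation}

The limit is continuous, so the time integral of $Y^M$ converges jointly with $Y^M$, and replacing $t$ by $t^-$ does not affect the limit. This proves (ii). The errors (\ref{errs}) are $o(M^{1/2})$ for the position and $o(M^{-1/2})$ for the speed. The same is true of the change in the centerings $M\int_0^\tau w$ and $w$ between $t^-$ and $t$. This proves (i), and we conclude as follows.

\medskip\noindent\textbf{Theorem 2.} \emph{In regime {\rm(A)}, the observables}
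\[
M^{1/2}\,[\hat v(M\tau)-w(\tau)],\qquad M^{-1/2}\Big[\hat x(M\tau)-M\int_0^\tau w\,d\tau'\Big]
\]
\emph{converge jointly, in the sense of {\rm(\ref{conv})}, to the Gaussian process $Y_\tau$ of {\rm(\ref{lin})} and to its integral $\int_0^\tau Y\,d\tau'$.}

\medskip
The particle thus feels a stopping force $\omega\kappa q/d$. Its energy, and by (\ref{cons}) that of the array, is driven by a Wiener process of variance $\omega^2q(1-\kappa^2q)w/d$ per unit time. Take $\kappa=1$, $w=c$ and $q=\bar n/N\ll1$. These two coefficients then reduce to $\omega\bar n/L$ and $\omega^2c\bar n/L$, the values found in \cite{BNNP}.

\subsection{The Langevin equation}

In regime (B) we have $\kappa=b\omega/2M+O(M^{-3})$ and $p_1=\frac12+O(M^{-1})$. There are $M^2v/d$ steps per unit $\tau$. Define
\begin{equation}
\Gamma(v)=\frac{\omega^2\,q(v)}{2\,v\,d}.
\label{Gamma}
\end{equation}
Equations (\ref{A}) and (\ref{B}) become
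\begin{equation}
\frac{M^2v}{d}A=\Gamma'(v)-bv\,\Gamma(v)+O(M^{-1}),\qquad\frac{M^2v}{d}B=2\Gamma(v)+O(M^{-1}).
\end{equation}
These are the coefficients of (\ref{main}).

Extend $\Gamma$ by zero to $v\le0$. By the properties of $u_{10}$ listed in Sec.~2, both the drift and $\sqrt{2\Gamma}=\omega|u_{10}|/\sqrt{vd}$ are globally Lipschitz. Equation (\ref{main}) therefore has a unique solution for all times. It never reaches $v=0$, or any zero of $q$ other than its starting point, because both coefficients vanish there.

We apply the approximation theorem to $\log\bar v(M^2\tau)$, for which balls correspond to compact sets of positive speeds. The jumps are $O(M^{-1})$. Taylor's formula transforms the drift and variance according to It\^o's rule, with errors $O(M^{-1})$. Hence $\bar v(M^2\tau)$ converges in law to $v_\tau$, jointly with its integral $M^{-2}\bar x(M^2\tau)$. This gives (ii) as before. The errors (\ref{errs}) are $o(M^2)$ and $o(1)$, which gives (i). We have reached our main result.

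\medskip\noindent\textbf{Theorem 3.} \emph{In regime {\rm(B)}, for any strength of the coupling, the observables $M^{-2}\hat x(M^2\tau)$ and $\hat v(M^2\tau)$ converge jointly, in the sense of {\rm(\ref{conv})} and for all $\tau>0$, to the solution $(X_\tau,v_\tau)$ of the Langevin equation {\rm(\ref{main})}. The initial point is $(0,v_0)$, and $\Gamma$ is given by {\rm(\ref{Gamma})}.}

\medskip
The associated Fokker-Planck equation is
\begin{equation}
\partial_\tau\varrho+v\,\partial_X\varrho=\partial_v\big[\Gamma(v)\,(\partial_v+bv)\,\varrho\big].
\end{equation}
The friction coefficient $b\Gamma$ is the inverse temperature times the diffusion coefficient. This is the Einstein relation.

Suppose $q(v_0)>0$, and let $I$ be the largest interval around $v_0$ on which $q>0$. If $q$ has no zeros, $I=(0,\infty)$. The diffusion $v_\tau$ on $I$ has scale density $e^{bv^2/2}/\Gamma$. This is not integrable at either end, since $\Gamma$ is bounded and vanishes at least quadratically at a finite endpoint. Its speed measure is proportional to $e^{-bv^2/2}dv$, which is finite. A recurrent one-dimensional diffusion with finite speed measure converges in law to that measure, normalized \cite[Ch.~23]{Kal}. As $\tau\to\infty$ the speed therefore relaxes to the Maxwell distribution on $I$, at the temperature of the array.

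\section{Conclusions and outlook}

We have derived a master equation, a Wiener process and a nonlinear Langevin equation from the AgBr Hamiltonian with a true kinetic energy. The Markov property has a simple origin. A heavy particle is not reflected, so it meets each spin once, and different sequences of collisions leave orthogonal records. Neither fact requires weak coupling. Recoil makes the spin-flip probability depend on the energy already lost, and this feedback produces the nonlinear drift.

Our notion of convergence differs from that of \cite{BNNP}. There the mean number $\bar n$ of flips is finite, and the Gaussian object is the operator difference $H_D(t)-H_D(0)$. Measured energies, being a finite number of quanta $\omega$, are not Gaussian in that limit. Equation (\ref{conv}) concerns the outcomes of measurements, and these become diffusive because the number of flips diverges. We make no claim about products of operators that are out of time order.

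The results have limits. The medium is one-dimensional and the potentials do not overlap. Some smoothness of $V$ is essential: for $V=g\delta$ with $g$ real, the reflection probability tends to $g^2/(g^2+v^2)$ as $M\to\infty$ and does not vanish. Theorem 1 has a quantitative error, whereas Theorems 2 and 3 are proved without a rate. The Maxwell distribution is reached by taking $M\to\infty$ first and $\tau\to\infty$ afterwards.

Finally, the particle never reverses its direction on the time scales considered. A confining force would send it back through spins with which it is already entangled. Whether a Langevin equation survives such returns at strong coupling remains open.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix}

We construct $\Phi$ and $T$ and prove properties (a)--(e). Throughout, $E\ge E_*$, $k=k(E)$, $v=v(E)$, a prime denotes $\partial_y$, and
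\[
\varepsilon=\frac1k+\frac1{kv}\le2M^{-1+2\eta},\qquad \varepsilon/v\le2\mu .
\]
We write $S(a)$ for the class of matrix functions whose derivatives $\partial_y^i\partial_E^j$ are bounded by $C_{ij}\,a\,E^{-j}$. Let $\mathsf V=V\sigma_++\overline V\sigma_-$.

We look for a right-moving solution, $\Phi'=i\sK\Phi$ with $\sK=\sk+R$. For such a function
\begin{equation}
\Big(-\frac{\partial_y^2}{2M}+h-E\Big)\Phi=\mathcal R\Phi,\qquad
2M\mathcal R=\sk R+R\sk+R^2-iR'+2M\mathsf V .
\label{ric}
\end{equation}
Let $\mathcal L$ be the inverse of the map $R\mapsto\sk R+R\sk$. It divides each entry by a sum of two wave numbers, and so maps $S(a)$ into $S(a/k)$. Define
\[
R_0=0,\qquad R_{j+1}=\mathcal L\,(iR_j'-R_j^2-2M\mathsf V).
\]
All the $R_j$ vanish outside the support of $V$. By induction, $R_j\in S(1/v)$ and $R_{j+1}-R_j\in S(\varepsilon^j/v)$. We take $R=R_J$ with $J\ge1$. Then $2M\mathcal R=\mathcal L^{-1}(R_J-R_{J+1})$. Expanding also $\sk$ and $R_1$ in $\omega/E$, we obtain
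\begin{equation}
\mathcal R=O(\varepsilon^J),\qquad \sK-k+h/v\in S(\varepsilon/v).
\label{K}
\end{equation}

Let $\chi'=i(\sK-k)\chi$, with $\chi(0)=1$. By (\ref{K}) the anti-Hermitian part of $\sK$ is $O(\mu)$, so the propagator of this equation between any two points is uniformly bounded. Moreover $\partial_E^j(\sK-k)=O(v^{-1}E^{-j})=O(\mu^j)$ for $j\ge1$. Duhamel's formula then gives, by induction, $\|\partial_E^j\chi\|\le C_j\mu^j$. Put
\begin{equation}
\Phi^0=e^{iky}\chi\,\sv^{-1/2},\qquad T^0=\sv^{1/2}\chi(d)\,\sv^{-1/2}e^{i(k-\sk)d}.
\end{equation}
This pair satisfies (a), (b) and (c).

The matrix $T^0$ is almost unitary. The flux $\mathcal J=(\Phi^{0\dagger}\Phi^{0\prime}-\Phi^{0\prime\dagger}\Phi^0)/2iM$ equals $1$ at $y=0$ and $e^{-i\sk d}T^{0\dagger}T^0e^{i\sk d}$ at $y=d$. By (\ref{ric}), $\mathcal J'=i\Phi^{0\dagger}(\mathcal R-\mathcal R^\dagger)\Phi^0$. Hence
\begin{equation}
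T^{0\dagger}T^0=1+O(\varepsilon^J/v).
\label{unit}
\end{equation}

It is also almost diagonal at small $v$. We show this by the standard adiabatic iteration \cite{Berry}. Write $iv\chi'=h^{(0)}\chi$, where $h^{(0)}=h+O(\varepsilon)$ with all $y$-derivatives, and $\varepsilon=O(v)$. The eigenvalues of $h$ are $e_\pm=\omega/2\pm(\omega^2/4+|V|^2)^{1/2}$, and differ by at least $\omega$. Its eigenvectors are $(1,-V/e_+)$ and $(\overline V/e_+,1)$.

Let $G_j$ be the matrix of eigenvectors of $h^{(j)}$, ordered in this way and normalized to have unit diagonal entries. It depends smoothly on $h^{(j)}$, has a bounded inverse, and equals $1$ wherever $h^{(j)}$ is diagonal. In particular $G_j=1$ near both ends of the cell. Changing basis by $G_j$ replaces $h^{(j)}$ by
\[
h^{(j+1)}=G_j^{-1}h^{(j)}G_j-iv\,G_j^{-1}G_j' ,
\]
which equals ${\rm diag}(e_-,e_+)+O(v)$. Suppose the off-diagonal part of $h^{(j)}$ is $O(v^j)$ with all $y$-derivatives. Then so is $G_j-1$, and the off-diagonal part of $h^{(j+1)}$ is $O(v^{j+1})$. The diagonal part has imaginary part $O(v)$, and so generates a bounded propagator. Duhamel's formula, applied after $n+1$ steps, gives
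\begin{equation}
T^0_{10},\ T^0_{01}=O(v^n)\qquad\text{for every }n .
\label{adia}
\end{equation}

The same argument with $h^{(0)}=h$ gives $u_{10}(v)=O(v^n)$. From (\ref{two}) we have $\partial_v^ju=O(v^{-2j})$ for $v\le1$. Interpolating between these bounds shows that every derivative of $u_{10}$ is $O(v^n)$ as well, as stated in Sec.~2.

We now correct $T^0$. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $0$ below $4$ and to $1$ above $9$. Multiply the off-diagonal entries of $T^0$ by $\zeta(E/E_*)$, and let $T$ be the unitary factor in the polar decomposition of the resulting matrix. The multiplication has an effect only for $v\le3M^{-\eta}$. By (\ref{unit}) and (\ref{adia}), $(1+v)\|T-T^0\|$ is therefore negligible. The matrix $T$ satisfies (d). It also satisfies (c), because $E_*^{-1}\le\mu$ and the polar factor is a smooth function near the unitary group.

Finally, let $\theta(y)$ be smooth, equal to $0$ near $y=0$ and to $1$ near $y=d$, and set
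\begin{equation}
\Phi=\Phi^0\Big[1+\theta(y)\,e^{-i(\sk-k)d}\big((T^0)^{-1}T-1\big)e^{i(\sk-k)d}\Big].
\end{equation}
Then (a) holds with $T$, and (c) is preserved. Since $\|\Phi^{0\prime}\|/M=O(v^{1/2})$, the new terms in (b) are $O((1+v)\|T-T^0\|)$, which is negligible.

On a compact set of positive speeds we have $\zeta=1$ and $\varepsilon=O(1/M)$. Since $\partial_v=(2E/v)\partial_E$, the second relation in (\ref{K}) gives $\chi(d)=u(v)+O(1/M)$, together with all $v$-derivatives. In the same sense $T^0$, and hence $T$, equals $u(v)\,e^{i\omega d\,\sigma_+\sigma_-/v}+O(1/M)$. This proves (e).

\end{document}
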